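# Gravitational birefringence of twisted particles in strong fields: orbital angular momentum does not act like spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the center of energy of a massless twisted scalar wave packet with wave number $k_0$ and intrinsic orbital angular momentum (OAM) $l$. In a weak stellar field, Lian and Zhang found numerically that such a packet drifts like a particle of helicity $l$. We treat smooth gravitational fields of any strength, which may rotate and depend on time. We prove that the separation of the packets $\pm l$ is $l/k_0$ times an explicit second derivative of the null geodesic flow. The error in this coefficient is of the order of the squared phase-space width, uniformly in $l$ and in the radial profile. For Laguerre–Gaussian packets this covers the whole range $1\le |l|\ll k_0\times(\text{size of the system})$.

For scattering by a static spherical body with bending angle $\alpha(b)$, the out-of-plane deflection is $\theta_l=(l/2k_0)\,d\cos\alpha/db$. We also obtain a closed form for equatorial scattering by a Kerr black hole. At large impact parameter $\theta_l\simeq 8lM^2/(k_0b^3)$, which is *opposite* to the prediction of the Mathisson–Papapetrou–Dixon equations for helicity $l$. Near the photon sphere the orbital coefficient is unbounded, while the spin coefficient stays bounded. A nonminimal coupling $\lambda R|\phi|^2$ changes the separation only by $O(|l|/k_0^3)$.

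## 1. Introduction

In general relativity, a small body with angular momentum does not follow a geodesic. Its motion is usually described by the pole–dipole Mathisson–Papapetrou–Dixon (MPD) equations. For circularly polarized waves the resulting splitting of trajectories is called gravitational birefringence, or the gravitational spin Hall effect.

The spin case is well developed. Ray equations have been derived from Maxwell's equations [1] and identified as a special case of the MPD equations [2]. They have been solved around static and rotating black holes [3–6]. For light in a static isotropic medium, Collingbourne, Oancea and Sbierski [7] proved a closed system of equations for the energy centroid of a Gaussian beam. They showed that the quadrupole moment enters at the same order as the angular momentum. Their error constants depend on the chosen beam profile.

Twisted particles are of interest because their OAM can exceed their spin by many orders of magnitude, but their motion is less settled. In smooth media, Bliokh [8] obtained ray equations in which the helicity $\sigma$ is replaced by $\sigma+l$. Lian and Zhang [9] evolved a twisted scalar packet numerically in a polytropic star, to first order in the surface potential $\varepsilon$. For wavelength $\lambda_\phi$ they fitted the drift $\langle y\rangle\simeq2.06\,\varepsilon l\lambda_\phi t$, against a spin coefficient $2.08$, and concluded that OAM parallels spin. A later weak-field simulation of vortex light found different orbital and spin coefficients [10]. A classical model that neglects tidal and Mathisson forces predicts no orbital Hall effect for longitudinal OAM in static fields [11].

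In this work we derive the orbital effect from the wave equation, with no weak-field approximation and with an error bound uniform in $l$ (Theorem 1). We then evaluate it in closed form for stars and black holes (Theorem 2). Our main tools are John's ultrahyperbolic operator [12] and an inhomogeneous form of Ásgeirsson's mean value theorem [13]. Two features of the result have precedents in optics. Vortex-induced shifts at a planar interface differ from spin shifts and do not depend on the radial profile [14–16]. Astigmatic lenses are also known to change the OAM of a beam [17].

We set $G=c=\hbar=1$ and use the signature $(-,+,+,+)$. Lengths are measured in a fixed macroscopic unit, such as the stellar radius. We write $h=1/k_0=\lambda_\phi/2\pi\le1$ and $\hat p=-ih\nabla$, and $\mathrm{Op}$ denotes Weyl quantization. We use the standard semiclassical calculus of [18, chapter 4].

Section 2 specifies the system and develops the method. Section 3 derives the birefringence and compares it with that of spin. Section 4 treats the nonminimal coupling, and section 5 discusses the results. The appendix proves the required estimate for the wave equation.

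## 2. Free fall of a twisted wave packet

As in [9], the particle is a complex scalar field obeying

$$\Box\phi-\lambda R\phi=0,\tag{1}$$

with energy-momentum tensor

$$T_{\mu\nu}=\mathrm{Re}(\partial_\mu\phi^*\partial_\nu\phi)-\tfrac12g_{\mu\nu}\partial^\rho\phi^*\partial_\rho\phi+\lambda(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)|\phi|^2 .\tag{2}$$

The sign conventions for the terms containing $\lambda$ do not affect our results. With $g=-\det g_{\mu\nu}$, the trajectory is the center of the energy density:

$$\langle x^i\rangle=\frac{I[x^i]}{I[1]},\qquad I[F]=h^2\int F(\vec x)\sqrt g\,T^{00}\,d^3x .\tag{3}$$

### 2.1 The Packet and Its Initial Conditions

The particle starts at $\vec x_0=(b,0,z_0)$ with momentum along the $z$-axis. We write phase-space points as $\xi=(\vec x,\vec p)$ and put $\xi_0=(\vec x_0;0,0,1)$. Let $(r_\perp,\varphi)$ be polar coordinates about the launch axis. For an integer $l\ne0$, consider the pair

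$$\psi_{\pm l}=f(r_\perp,z)\,e^{\pm il\varphi},\qquad \|\psi_{\pm l}\|_{L^2}=1 .\tag{4}$$

The profile $f$ includes the carrier wave. It is arbitrary and may depend on $h$ and $l$. For a symbol $c$, we write $\langle\mathrm{Op}\,c\rangle_l=\langle\psi_l,\mathrm{Op}(c)\psi_l\rangle$.

We measure the width of the packet with the six bounded coordinates $\zeta_j=\tanh(\xi_j-\xi_{0j})$:

$$\delta^2=h+\sum_{j=1}^6\Big(\langle\mathrm{Op}\,\zeta_j^2\rangle_l+|\langle\mathrm{Op}\,\zeta_j\rangle_l|\Big).\tag{5}$$

This number is the same for $\pm l$. The Laguerre–Gaussian profile $f\propto r_\perp^{|l|}\exp(-|\vec x-\vec x_0|^2/2h+iz/h)$ gives an oscillator eigenstate with mean square phase-space radius $(2|l|+3)h$. Hence

$$\delta^2\le(2|l|+4)/k_0 .\tag{6}$$

Definition (5) also admits packets with slowly decaying tails. One example is the packet of [9], for which $\delta\to0$ at fixed $l$ when its momentum spread satisfies $1\ll\Delta k\ll k_0$.

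The source has a finite aperture and bandwidth. We describe these by a fixed symbol $A\in C_c^\infty(\{\vec p\ne0\})$ with $A(\xi_0)\neq0$. The initial conditions are

$$\phi|_{t=0}=A(\vec x,\hat p)\psi_l,\qquad ih\,\partial_t\phi|_{t=0}=\chi\,\Lambda(0)\,\phi|_{t=0}.\tag{7}$$

Here $\hat p$ acts first in $A(\vec x,\hat p)$, and $\chi\in C_c^\infty(\mathbb R^3)$ equals one near the spatial support of $A$. The operator $\Lambda$ is the positive-frequency root of (1), constructed in the appendix. Thus the data are compactly supported and purely forward-moving.

### 2.2 The Gravitational Field and Its Rays

On $[0,T]\times\mathbb R^3$ let

$$ds^2=-N^2dt^2+q_{ij}(dx^i+N^idt)(dx^j+N^jdt).\tag{8}$$

We assume that $N$, $1/N$, $N^i$, $q_{ij}$ and $q^{ij}$ are bounded together with all their derivatives. No field equation or symmetry is assumed.

Black-hole exteriors in Schwarzschild or Boyer–Lindquist time are included. Up to time $T$ the causal future of the data is a compact part of the exterior, and the metric can be changed outside it without changing $\phi$.

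Null geodesics are generated by

$$H=N|p|_q-N^ip_i,\qquad |p|_q^2=q^{ij}p_ip_j .$$

Let $\xi(t)=(\vec X(t,\xi),\vec P(t,\xi))$ be the ray that starts at $\xi$, and let $\vec X_0(t)=\vec X(t,\xi_0)$ be the central ray. With $q=\det q_{ij}$, we give each ray the weight

$$E(t,\xi)=\big(|A|^2\sqrt q\,|p|_q\big)(0,\xi)\;\frac{|p|_q}{N}\big(t,\xi(t)\big).\tag{9}$$

The first factor is the particle number carried by the ray, and the second is its $p^0$.

### 2.3 Analytical Method

The first step expresses (3) through the initial state.

**Lemma 1.** *Let $F$ be smooth, and use any normalized $\psi\in L^2$ in place of $\psi_l$ in (7). Then, uniformly in $\psi$ and $t\in[0,T]$,*

$$I[F]=\langle\psi,\mathrm{Op}(c_0+hc_1+h^2c_2)\psi\rangle+O(h^3),\qquad c_0=E\,F(\vec X).\tag{10}$$

*The symbols $c_j$ are real, smooth in $(t,\xi)$, supported in $\operatorname{supp}A$, and independent of $h$ and $\psi$. Moreover, $c_0$ and $c_1$ are independent of $\lambda$, and $c_2$ is affine in $\lambda$.*

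The proof is in the appendix. We will not need to compute $c_1$ or $c_2$.

A Taylor expansion of (10) about $\xi_0$ is not enough, because for wide packets its remainder can exceed the effect we seek. We instead extract the part that is odd in $l$ exactly. Put

$$u=(x-b,\,y),\qquad v=(p_x,p_y),\qquad J=u_1v_2-u_2v_1,$$

and introduce John's operator

$$\mathcal D=\partial_x\partial_{p_y}-\partial_y\partial_{p_x}.\tag{11}$$

For $m',m''\in\mathbb R^2$ define the matrix

$$\Gamma(m',m'')=\begin{pmatrix}m_1'+m_1''&m_2''-m_2'\\ m_2'+m_2''&m_1'-m_1''\end{pmatrix}.$$

As $e$ runs over the unit circle, $\Gamma(e,0)$ runs over the rotations and $\Gamma(0,e)$ over the reflections. Finally, define the average

$$(\mathcal Mc)(\xi)=\int_0^1\!ds\int_{S^3}\!d\omega\;c(\Gamma u,\Gamma v,z,p_z),\qquad \Gamma=\Gamma(\sqrt s\,\omega',\sqrt{1-s}\,\omega''),\tag{12}$$

where $\omega=(\omega',\omega'')$. All measures on spheres are normalized to one, so $(\mathcal Mc)(\xi_0)=c(\xi_0)$.

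**Lemma 2.** *If $c\in C_c^\infty(\mathbb R^6)$, then $\mathcal{MD}c\in C_c^\infty(\mathbb R^6)$. For every pair (4),*

$$\langle\mathrm{Op}\,c\rangle_l-\langle\mathrm{Op}\,c\rangle_{-l}=hl\,\langle\mathrm{Op}\,\mathcal{MD}c\rangle_l+\frac{h^2}{4}\langle\mathrm{Op}\,\mathcal{DMD}c\rangle_l .\tag{13}$$

*Proof.* Every smooth function $Q(m',m'')$ satisfies

$$\int_{S^1}[Q(e,0)-Q(0,e)]\,de=\frac14\int_0^1\!ds\int_{S^3}\!d\omega\,[(\Delta'-\Delta'')Q](\sqrt s\,\omega',\sqrt{1-s}\,\omega'').\tag{14}$$

When $(\Delta'-\Delta'')Q=0$, this is Ásgeirsson's theorem. To prove (14), cut off $Q$ outside a neighborhood of the unit ball and use Fourier inversion. It then suffices to take $Q=e^{i(k'\cdot m'+k''\cdot m'')}$. In terms of Bessel functions, the left side is $J_0(|k'|)-J_0(|k''|)$. Let $w(s)^2=s|k'|^2+(1-s)|k''|^2$. The average of the exponential over $S^3$ is $2J_1(w)/w$, so the right side is $-\int_0^1J_1(w)\,w'(s)\,ds$. The two sides agree because $J_0'=-J_1$.

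Now take $Q=c(\Gamma u,\Gamma v,z,p_z)$. The chain rule gives

$$(\Delta'-\Delta'')Q=4\big(\partial_{\Gamma_{11}}\partial_{\Gamma_{22}}-\partial_{\Gamma_{12}}\partial_{\Gamma_{21}}\big)Q=4J\,(\mathcal Dc)(\Gamma u,\Gamma v,z,p_z).$$

Let $c_{\rm rot}$ and $c_{\rm ref}$ be the averages of $c$ over rotations and over reflections. Then (14) becomes

$$c_{\rm rot}-c_{\rm ref}=J\,\mathcal{MD}c .\tag{15}$$

The left side has compact support and the set $\{J\neq0\}$ is dense. Therefore the smooth function $\mathcal{MD}c$ has compact support.

Rotations multiply $\psi_l$ by a phase, and reflections send it to $\psi_{-l}$ up to a phase. Weyl quantization is covariant under both. The left side of (13) thus equals $\langle\mathrm{Op}(J\,\mathcal{MD}c)\rangle_l$.

Since $J$ is quadratic, its Moyal product with any symbol $\tilde c$ terminates:

$$\mathrm{Op}(J\tilde c)=\tfrac12\big(\hat J\,\mathrm{Op}\,\tilde c+\mathrm{Op}\,\tilde c\;\hat J\big)+\tfrac{h^2}{4}\mathrm{Op}(\mathcal D\tilde c).$$

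Using $\hat J\psi_l=hl\,\psi_l$ gives (13). ∎

**Lemma 3.** *For real $c\in C_c^\infty(\mathbb R^6)$ one has $\langle\mathrm{Op}\,c\rangle_{\pm l}=c(\xi_0)+O(\delta^2)$, uniformly in $f$ and $l$.*

*Proof.* The remainder $\tilde c=c-c(\xi_0)-\sum_j\partial_jc(\xi_0)\zeta_j$ satisfies $|\tilde c|\le C\sum_j\zeta_j^2$ everywhere. The sharp Gårding inequality [18, Theorem 4.32] states that a nonnegative symbol, bounded with all its derivatives, has quantization bounded below by $-C'h$. Apply it to $C\sum_j\zeta_j^2\pm\tilde c$ and use (5). ∎

## 3. Birefringence Due to OAM

**Theorem 1.** *Fix the metric (8), $T$, $\lambda$, $\xi_0$ and the source in (7). Define*

$$S^i(t)=\frac{1}{2E}\,\mathcal D\Big[E\,\big(X^i-X_0^i\big)\Big]_{\xi=\xi_0}.\tag{16}$$

*There are constants $C,\delta_0>0$, independent of $k_0$, $l$ and the profile $f$, such that for $\delta\le\delta_0$ and $0\le t\le T$,*

$$\left|\frac{\langle x^i\rangle_l-\langle x^i\rangle_{-l}}{2}-\frac{l}{k_0}S^i(t)\right|\le C\,\frac{|l|}{k_0}\,\delta^2 .\tag{17}$$

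*Proof.* Quantizations of compactly supported symbols are bounded on $L^2$ uniformly in $h$. Applying Lemma 2 to (10), and using $|l|\geq1$, we obtain

$$I_l[F]-I_{-l}[F]=hl\,\langle\mathrm{Op}\,\mathcal{MD}c_0\rangle_l+O(h^2|l|).$$

By Lemma 3 and $h\le\delta^2$, this equals $hl\,[\mathcal Dc_0(\xi_0)+O(\delta^2)]$.

Set $n_\pm=I_{\pm l}[x^i-X_0^i]$ and $d_\pm=I_{\pm l}[1]$, and write $E_0=E(t,\xi_0)>0$. We have shown that

$$n_+-n_-=hl\,[2E_0S^i+O(\delta^2)],\qquad d_+-d_-=O(h|l|).$$

Lemmas 1 and 3 also give $n_\pm=O(\delta^2)$ and $d_\pm=E_0+O(\delta^2)$. Insert these estimates in

$$\langle x^i\rangle_l-\langle x^i\rangle_{-l}=\frac{n_+-n_-}{d_+}-\frac{n_-(d_+-d_-)}{d_+d_-}$$

to obtain (17). ∎

The coefficient $S^i$ depends only on null geodesics and on the source $A$. By (6), its error for Laguerre–Gaussian packets is $O(|l|/k_0)$. The linear growth with $l$ therefore persists throughout $|l|\ll k_0$.

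In the rest of this section, the metric and the source are symmetric under $y\to-y$. Then $\langle x\rangle$ and $\langle z\rangle$ are even in $l$, and $\langle y\rangle$ is odd. Writing $S=S^y$ and $Y=X^y$, we have

$$\langle y\rangle_l=\frac l{k_0}\big[S(t)+O(\delta^2)\big].\tag{18}$$

### 3.1 Emission Inside a Weakly Gravitating Star

We first return to the setting of [9]. Take $z_0=0$ and the metric

$$ds^2=-N(r)^2dt^2+\frac{dr^2}{1-2m(r)/r}+r^2d\Omega^2,\qquad r=|\vec x| .\tag{19}$$

A polytrope is understood to be smoothed at its surface. In this subsection only, we work to first order in $\varepsilon$, with $N=1+\Phi$, $\Phi'=m/r^2$, and $A=1+O(\varepsilon)$ near $\xi_0$. Then

$$H=|p|+H_1,\qquad H_1=\Phi|p|-\varrho\,\frac{(\vec x\cdot\vec p)^2}{|p|},\qquad \varrho=\frac m{r^3}.$$

At $\xi_0$, the operator $\mathcal D$ commutes with free flight. First-order terms can therefore be differentiated at the point $(b,0,t;0,0,1)$.

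The weight is $E=W/N(\vec X)^2$, where $W=|A|^2\sqrt q\,|p|_qH$ is evaluated at launch. The factor $N^{-2}$ does not contribute, since $\mathcal D(\Phi y)=0$. Hence

$$2\dot S=\mathcal D\dot Y+\partial_x\ln W,\qquad \dot Y=\frac{P_y}{|P|}+\partial_{p_y}H_1 .$$

Now use $\dot{\vec P}=-\nabla H_1$, and note that $\mathcal DH_1=0$ for all $\vec x$ when $\vec p=(0,0,1)$. The three contributions are

$$\begin{aligned}
\mathcal D\frac{P_y}{|P|}&=\int_0^t\partial_x\partial_zH_1\,dt'=\partial_x(\Phi-\varrho z^2)-\Phi'(b),\\
\mathcal D\,\partial_{p_y}H_1&=\partial_x(\Phi+\varrho z^2)+2\varrho b,\\
\partial_x\ln W&=\partial_x\ln|A|^2+\frac{d}{db}\frac{m(b)}b+\Phi'(b).
\end{aligned}$$

Since $\partial_x\Phi=\varrho b$, their sum gives

$$\dot S=\frac{2m(r)\,b}{r^3}+\frac12\left[\frac{d}{db}\frac{m(b)}{b}+\partial_x\ln|A|^2(\xi_0)\right],\qquad r^2=b^2+t^2 .\tag{20}$$

Reference [9] uses flat-space initial data. At leading order in $h$, their forward-moving part has $A=\frac12(1+|p|/H)$ near $\xi_0$. For this source,

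$$\dot S=\frac{2m(r)\,b}{r^3}+\frac b2\,\frac{d}{db}\frac{m(b)}{b^2}.\tag{21}$$

At $t=0$, the first term is the spin formula used for comparison in [9]. With their values $b=0.2$ and $m(b)/b=1.31\varepsilon$, it gives the slope $2.08\,\varepsilon l\lambda_\phi$. The second term vanishes where $m/r^2$ is maximal. For their polytrope this happens near $r=0.22$ (see the Lane–Emden tables in [19]), close to their launch point. Equation (21) is thus consistent with the agreement they observed.

The first term of (20) decays as $t^{-3}$, so it produces no angle at infinity. The second is fixed at launch and can be removed by changing $A$. To isolate a deflection caused by propagation, we launch the packet far from the body.

### 3.2 Scattering by Stars and Black Holes

We consider two backgrounds of arbitrary strength.

1. A metric (19) that is Schwarzschild with mass $M$ outside some radius. Here we put $a=0$.
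2. The Kerr exterior, with angular momentum $Ma$ along $-\hat y$, so that $a>0$ means prograde motion. Cartesian coordinates are formed by treating the Boyer–Lindquist coordinates as spherical polar coordinates.

Take $A=1$ near $\xi_0$. Choose $b>0$ so that the ray in the plane $y=0$ with impact parameter $b$ comes from infinity, has a simple radial turning point, and escapes. Following (18), define the out-of-plane deflection angle by

$$\theta_l=\frac{l}{k_0}\lim_{z_0\to-\infty}\ \lim_{t\to\infty}\frac{S(t)}t .\tag{22}$$

The limit of a narrow, short-wavelength packet is thus taken first.

**Theorem 2.** *The limits in (22) exist. In case 1,*

$$\boxed{\ \theta_l=\frac{l}{2k_0}\,\frac{d}{db}\cos\alpha(b)\ }\tag{23}$$

*where $\alpha(b)$ is the exact geodesic bending angle. In case 2,*

$$\theta_l=\frac{l}{2k_0}\,\frac{d}{db}\cos\alpha_{\rm S}(b_*),\qquad b_*=\frac{(b+a)^{3/2}}{(b-a)^{1/2}},\tag{24}$$

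*where $\alpha_{\rm S}$ is the bending angle of the Schwarzschild metric of mass $M$.*

*Proof.* Fix $z=z_0$ and $p_z=1$, and label the initial rays by $p_x$, $p_y$ and

$$b_1=x-z_0p_x,\qquad b_2=y-z_0p_y .$$

In these variables $\mathcal D=\partial_{b_1}\partial_{p_y}-\partial_{b_2}\partial_{p_x}$. Rays with $b_2=p_y=0$ stay in the plane $y=0$. They have angular momentum $b_1$ and impact parameter $B=b_1/H$.

*Motion normal to the plane.* Put $\eta=Y/r$. In both backgrounds the angular part of the separated null condition is [20]

$$(1-\eta^2)p_\eta^2+\frac{[b_1-aH(1-\eta^2)]^2}{1-\eta^2}.$$

Its quadratic part is $p_\eta^2+\nu^2\eta^2$, with $\nu^2=b_1^2-a^2H^2$. To linear order, $\eta$ is therefore a harmonic oscillator with phase

$$\Upsilon=\nu\int\frac{ds}{r^2}=\sqrt{B^2-a^2}\int\frac{|dr|}{\sqrt U},$$

where $s$ is the affine parameter. The radial potentials in the two cases are

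$$U=r^4\Big(1-\frac{2m}r\Big)\Big(\frac1{N^2}-\frac{B^2}{r^2}\Big),\qquad U=r^4-(B^2-a^2)r^2+2M(B-a)^2r .$$

The existence of a turning point forces $B^2>a^2$.

With $r_0^2=x^2+z_0^2$, the linearized initial values are $\eta=y/r_0$ and $p_\eta=r_0p_y-y(xp_x+z_0)/r_0$. Hence $Y=r\,(Y_1p_y+Y_2b_2)$ to linear order in $(b_2,p_y)$, where

$$Y_1=\frac{z_0}{r_0}\cos\Upsilon+\frac{xb_1}{r_0\nu}\sin\Upsilon,\qquad Y_2=\frac{\cos\Upsilon}{r_0}-\frac{xp_x+z_0}{r_0\nu}\sin\Upsilon .$$

Equation (16) now involves only planar rays:

$$S(t)=\frac1{2E}\Big[\partial_{b_1}(E\,r\,Y_1)-\partial_{p_x}(E\,r\,Y_2)\Big]_{b_1=b,\;p_x=0}.\tag{25}$$

*The limit $t\to\infty$.* Let $\Upsilon_\infty(B)$ be the phase accumulated along the complete scattering orbit. It is smooth in $B$ because the turning point is simple. For large $|z_0|$ and $t$, the phase $\Upsilon$ equals $\Upsilon_\infty$ minus two tail integrals, taken from $r_0$ and from $r(t)$ to infinity. Each tail is smooth in $B$ and in the inverse radius, and vanishes when the inverse radius is zero.

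On the outgoing leg, $dt/dr=1+2M/r+O(r^{-2})$, and $B$ enters only in the last term. Thus $r/t\to1$, while the derivatives of $r(t)$ with respect to $(b_1,p_x)$ stay bounded. Also $p^0\to H$, together with these derivatives. Consequently $\lim S/t$ is obtained from (25) by deleting the factor $r$, dropping the outgoing tail, and replacing $E$ by the launch value $W=\sqrt q\,|p|_qH$.

*The limit $z_0\to-\infty$.* The metric components are smooth in $1/r$ and in the direction, and $x/|z_0|=b_1/|z_0|-p_x$. All remaining quantities are therefore smooth in $(b_1,p_x,1/|z_0|)$ up to $1/|z_0|=0$. There we have $H=\sqrt{1+p_x^2}$ and

$$W=H^2,\qquad Y_1\big|_{p_x=0}=-\cos\Upsilon_\infty(b_1),\qquad Y_2=\frac H\nu\sin\Upsilon_\infty(b_1/H).$$

The product $WY_2$ is even in $p_x$, so its derivative at $p_x=0$ vanishes. We obtain

$$\theta_l=-\frac l{2k_0}\frac d{db}\cos\Upsilon_\infty(b).$$

*Evaluation.* In case 1, $\Upsilon_\infty$ is the total angle swept by the ray, namely $\pi+\alpha$. This gives (23). In case 2, the substitution $r=\sqrt{b^2-a^2}/w$ gives

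$$\Upsilon_\infty=2\int_0^{w_1}\frac{dw}{\sqrt{1-w^2+2(M/b_*)w^3}},$$

where $w_1$ is the first positive zero of the radicand. This is the Schwarzschild integral for $\pi+\alpha_{\rm S}(b_*)$, which proves (24). ∎

The Schwarzschild angle has the convergent large-$b$ series $\alpha_{\rm S}=4M/b+15\pi M^2/4b^2+\cdots$ [21]. For $|a|\le M$, equation (24) then yields

$$\theta_l=\frac l{k_0}\left[\frac{8M^2}{b^3}+\Big(\frac{45\pi}2M-48a\Big)\frac{M^2}{b^4}+O\Big(\frac{M^4}{b^5}\Big)\right].\tag{26}$$

There is no term of first order in the mass.

### 3.3 Comparison with Spin

Consider a particle of helicity $\sigma$ obeying the spin Hall (MPD) equations in case 1. These equations conserve the helicity and the total angular momentum [2]. At infinity the latter is $k_0\,\vec x\times\vec n+\sigma\vec n$, where $\vec n$ is the direction of motion. Its incoming value is $(0,-k_0b,\sigma)$.

To first order in $1/k_0$, the outgoing direction is $(-\sin\alpha,\theta_\sigma,\cos\alpha)$. The projection of the angular momentum on this direction must again be $\sigma$. Therefore

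$$\theta_\sigma=-\frac{\sigma}{k_0b}\,(1-\cos\alpha)\simeq-\frac{8\sigma M^2}{k_0b^3}.\tag{27}$$

This spin deflection, including its $M^2/b^3$ scaling, has been studied in [3–5]. Comparing (23) with (27) gives three conclusions.

1. **The signs are opposite.** In the Schwarzschild field $\alpha'(b)<0$. Hence $\theta_l/l>0>\theta_\sigma/\sigma$ whenever $0<\alpha<\pi$. The ratio of the two coefficients tends to $-1$ as $b\to\infty$.

2. **The replacement $\sigma\to l$ fails for every body of case 1 with $M\neq0$.** The two coefficients agree on an interval of impact parameters exactly when $1-\cos\alpha$ is a constant multiple of $b^2$ there. At large $b$ one has instead $1-\cos\alpha\simeq8M^2/b^2$.

3. **Only the orbital effect is enhanced at the photon sphere.** Equation (27) gives $|\theta_\sigma|\le2|\sigma|/k_0b$. As $b\downarrow3\sqrt3M$ in the Schwarzschild field, $\alpha\to\infty$, so $\cos\alpha$ passes between $\pm1$ on arbitrarily short intervals. By the mean value theorem, $k_0\theta_l/l$ is unbounded above and below.

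The sign reversal has a simple interpretation, which also provides an independent check. Projecting the angular momentum $(0,-k_0b,l)$ on the outgoing direction given by (23) yields

$$l_{\rm out}=l\left(\cos\alpha+\tfrac12b\,\alpha'\sin\alpha\right)=l\left(1-\frac{16M^2}{b^2}+\cdots\right).\tag{28}$$

Unlike helicity, the longitudinal OAM changes. The tidal field first deforms the packet and then exerts a torque on it, as astigmatic lenses do [17].

To check (28), let $\mathsf M_\parallel$ and $\mathsf M_\perp$ be the transfer matrices of geodesic deviation in the orbital plane and normal to it. Applying $\frac12\mathcal D$ to the outgoing value of $J$ gives $l_{\rm out}/l=\frac12\mathrm{tr}(\mathsf M_\parallel\mathsf M_\perp^{-1})$. The two tidal eigenvalues are $\pm\kappa$, with $\kappa=3Mb^2/r^5$. To second order in $\kappa$,

$$\frac{l_{\rm out}}l=1-\iint\kappa(z)\kappa(z')(z-z')^2\,dz\,dz'=1-2\cdot\frac{4M}{b^2}\cdot2M ,$$

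in agreement with (28).

## 4. Effects of the Nonminimal Coupling

The coefficient (16) does not contain $\lambda$. Reference [9] observed numerically that the displacement caused by $\lambda$ scales as $\lambda\lambda_\phi^2$, hardly depends on $l$, and hardly affects the birefringence. All three statements hold in fields of any strength.

**Corollary.** *In the setting of Theorem 1, let $\Delta^i_l=\langle x^i\rangle_{l,\lambda}-\langle x^i\rangle_{l,0}$. There is a function $V^i(t)$, independent of $k_0$, $l$, $f$ and $\lambda$, such that for fixed $\lambda$*

$$\Delta_l^i=\frac{\lambda V^i(t)}{k_0^2}+O\Big(\frac{\delta^2}{k_0^2}\Big),\qquad \Delta^i_l-\Delta^i_{-l}=O\Big(\frac{|l|}{k_0^3}\Big),\tag{29}$$

*uniformly in $l$ and $f$.*

*Proof.* Let $n=I_l[x^i-X^i_0]$ and $d=I_l[1]$ at $\lambda=0$. By Lemma 1, the coupling adds $\lambda h^2\langle\mathrm{Op}\,c_n\rangle_l$ to $n$ and $\lambda h^2\langle\mathrm{Op}\,c_d\rangle_l$ to $d$, up to $O(h^3)$. The symbols $c_n,c_d\in C_c^\infty$ are independent of $\lambda$. Thus

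$$\Delta^i_l=\lambda h^2\,\frac{d\,\langle\mathrm{Op}\,c_n\rangle_l-n\,\langle\mathrm{Op}\,c_d\rangle_l}{d^2}+O(h^3).$$

Lemma 3 gives the first claim, with $V^i=c_n(\xi_0)/E_0$. By Lemmas 1 and 2, each of the four quantities in the quotient changes by $O(h|l|)$ under $l\to-l$. This gives the second claim. ∎

## 5. Discussion

The birefringence of a twisted scalar particle is linear in $l$, independent of the radial profile, and determined by null geodesics through (16). This proves the amplification with $l$ proposed in [9], and extends it to strong fields and to values of $l$ that grow with the frequency.

The analogy with spin does not extend in the same way. The local weak-field drift has the spin form, up to a constant set by the source. The scattering angle begins at second order in the mass, and at that order the orbital and spin effects have opposite signs.

For orders of magnitude, take $\lambda_\phi=500\,$nm and $l=10^4$. The leading term of (26) gives $\theta_l\approx4\times10^{-23}\,$rad for a ray grazing the Sun. It gives about $3\times10^{-9}\,$rad for $M=2\,$km and $b=20\,$km. Compact objects are therefore favored more strongly than a law linear in the potential would suggest.

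The results have three limitations. First, they concern scalar waves, so they do not directly test the Maxwell simulations of [10]. Second, the constant in (17) depends on the launch point and the propagation time. It need not stay bounded near the photon sphere, and we do not claim a divergent angle at fixed wavelength. Third, for inclined orbits in the Kerr field Theorem 1 applies, but we have not reduced (16) to a closed form.

## Appendix. The energy density as an observable of the initial state

We prove Lemma 1. All estimates are uniform for $t\in[0,T]$ and $\|\psi\|=1$. By finite propagation speed, we may assume that $F$ has compact support.

**The positive-frequency operator.** Multiplying (1) by $h^2N^2$ gives

$$\mathcal P\phi=\big[(ih\partial_t)^2+B_1\,ih\partial_t+B_2\big]\phi=0,$$

where $B_1$ and $B_2$ are semiclassical differential operators in $\vec x$. If $\tau$ is the symbol of $ih\partial_t$, the principal symbol of $\mathcal P$ is $(\tau+N^ip_i)^2-N^2|p|_q^2$. The coupling enters only through the term $-h^2\lambda N^2R$ in $B_2$.

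The momenta of rays from $\operatorname{supp}A$ stay in a compact subset of $\mathbb R^3\setminus\{0\}$. Choose $\vartheta_0,\vartheta\in C_c^\infty(\mathbb R^3\setminus\{0\})$ with $\vartheta_0=1$ near this set and $\vartheta=1$ near $\operatorname{supp}\vartheta_0$. Put

$$\Lambda(t)=\mathrm{Op}\big[\vartheta(\vec p)\,(H+h\Lambda_1+\dots+h^4\Lambda_4)\big].$$

We require the symbol of

$$ih\dot\Lambda+\Lambda^2+B_1\Lambda+B_2\tag{A.1}$$

to vanish through order $h^4$ near $\operatorname{supp}\vartheta_0$. At order zero this holds by the definition of $H$. At order $h^j$ it determines $2N|p|_q\Lambda_j$ in terms of the earlier symbols. The recursion shows that:

- $\Lambda_1$ is independent of $\lambda$;
- the $\lambda$-dependent part of $\Lambda_2$ is the real symbol $\lambda NR/2|p|_q$;
- $\Lambda_3$ is affine in $\lambda$.

Since $\Lambda-\Lambda^*=O(h)$ on $L^2$, the propagator $\mathcal U(t,s)$ of $ih\partial_t\tilde\phi=\Lambda\tilde\phi$ is uniformly bounded. Define $\tilde\phi(t)=\mathcal U(t,0)A(\vec x,\hat p)\psi$.

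**Transport of observables.** We follow the usual proof of Egorov's theorem [18, chapter 11], keeping the non-self-adjoint part of $\Lambda$. Let $c$ be bounded with all its derivatives. The operator $K(s)=\mathcal U(t,s)^*\,\mathrm{Op}(c)\,\mathcal U(t,s)$ satisfies

$$\partial_sK=\frac ih\,(K\Lambda-\Lambda^*K),\qquad K(t)=\mathrm{Op}(c).$$

Insert a symbol $\sum_jh^jK_j$. Along the flow of $\vartheta H$ this gives the linear ordinary differential equations

$$\Big(\frac d{ds}+2\vartheta\,\mathrm{Im}\,\Lambda_1\Big)K_j=\text{a linear differential expression in }K_0,\dots,K_{j-1}.\tag{A.2}$$

The right side vanishes for $j=0$. In general it involves $\Lambda_1,\dots,\Lambda_j$, and it involves $\Lambda_{j+1}$ only through its imaginary part. We solve these equations successively. By Duhamel's formula and the boundedness of $\mathcal U$, truncation after $h^jK_j$ leaves an operator of norm $O(h^{j+1})$.

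Each $K_j$ is supported in the backward image of $\operatorname{supp}c$ under the flow. The leading symbol is $K_0(0,\xi)=\mu(t,\xi)\,c(\xi(t))$, with $\mu>0$ independent of $c$. By the properties of $\Lambda_j$ listed above, $K_0$ and $K_1$ are independent of $\lambda$, and $K_2$ is affine in $\lambda$.

**Comparison with the exact solution.** Take $c=(1-\vartheta_0)^2$. All the symbols $K_j(0,\cdot)$ then vanish near $\operatorname{supp}A$, so

$$(1-\vartheta_0(\hat p))\,\tilde\phi=O(h^\infty)\tag{A.3}$$

in $L^2$. The operators $\Lambda$ and $A(\vec x,\hat p)$ map $L^2$ boundedly into every semiclassical Sobolev space. Integrating the evolution equation shows that $\tilde\phi=O(h^{-1})$ in each of these spaces. By interpolation, (A.3) holds in all of them.

The function $\mathcal P\tilde\phi$ equals (A.1) applied to $\tilde\phi$. By (A.3) it is $O(h^5)$ in $L^2$, so

$$(\Box-\lambda R)(\phi-\tilde\phi)=O(h^3).$$

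The Cauchy data of $\phi-\tilde\phi$ are $O(h^\infty)$, because $1-\chi$ and $A$ have disjoint supports. The energy estimate for the wave equation gives

$$\|\phi-\tilde\phi\|_{H^1}+\|\partial_t(\phi-\tilde\phi)\|_{L^2}=O(h^3).\tag{A.4}$$

**The energy density.** Let $\partial_n=N^{-1}(\partial_t-N^i\partial_i)$. Then $\sqrt g\,T^{00}=(\sqrt q/N)\,T_{nn}$, where

$$T_{nn}=\tfrac12|\partial_n\phi|^2+\tfrac12q^{ij}\partial_i\phi^*\partial_j\phi+\lambda\,(G_{nn}-\Delta_q+\varkappa\,\partial_n)|\phi|^2 .$$

Here $\varkappa$ is, up to sign, the mean curvature of the slice. In $I[F]$ we move $\Delta_q$ onto $F/N$ by integration by parts. Only $\phi$ and its first derivatives then remain. Since $\tilde\phi$ and $h\partial_\mu\tilde\phi$ are bounded in $L^2$, (A.4) lets us replace $\phi$ by $\tilde\phi$ at the cost $O(h^3)$.

On $\tilde\phi$, the operator $ih\partial_n$ acts as $N^{-1}(\Lambda+N^i\hat p_i)$. Where $\vartheta=1$, this has the real principal symbol $|p|_q$. Using (A.3), we find that $I[F]$ is the expectation in $\tilde\phi$ of a self-adjoint operator with a compactly supported symbol expansion. Near the rays from $\operatorname{supp}A$, its principal symbol is $F\sqrt q\,|p|_q^2/N$.

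The coupling first enters this symbol at order $h^2$, and it does so linearly. For the term with $\varkappa$, this follows from $h^2\partial_n|\phi|^2=2h\,\mathrm{Im}(\phi^*\,ih\partial_n\phi)$ and the reality of $|p|_q$.

Applying (A.2) and composing with $A(\vec x,\hat p)$ now gives the expansion (10), with the stated dependence on $\lambda$, and with

$$c_0=|A|^2\,\mu\;\big(F\sqrt q\,|p|_q^2/N\big)\big(t,\xi(t)\big).\tag{A.5}$$

**The amplitude.** It remains to find $\mu$. The Klein–Gordon charge $\mathrm{Re}\int\phi^*\,ih\partial_n\phi\,\sqrt q\,d^3x$ is exactly conserved for every $\psi$. By the same argument as above, it is the expectation in $\psi$ of an operator with principal symbol

$$|A|^2\mu\,(\sqrt q\,|p|_q)(t,\xi(t)).$$

This symbol must therefore equal its value at $t=0$, where $\mu=1$. Substituting in (A.5) gives $c_0=E\,F(\vec X)$, with $E$ as in (9). ∎
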